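\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ax}[1]{\textbf{[#1]}}

\title{Linearizing Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
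Cockett and Lemay proved that a Cartesian differential category can be axiomatized by linearization in context. They predicted that the same should be true of generalized Cartesian differential categories, differential restriction categories, and tangent categories, and left open what form linearization should take there.

In this paper we confirm the prediction in all three settings. We introduce \emph{systems of linearizing functors}, which act on bundles with a chosen section. On any category with a suitable class of display maps, such systems are equivalent to compatible tangent structures. The tangent bundle is recovered by linearizing the diagonal. For an arbitrary small category the equivalence holds, with no hypothesis on limits, once linearization is allowed to act on a finite limit completion. Two counterexamples delimit the result: linearization inside the category itself does not determine a general tangent structure, and the interchange of two linearizations is structure rather than a property. The theorem for restriction categories contains that of Cockett and Lemay, with fewer axioms.
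\end{abstract}

\tableofcontents

\section{Introduction}

A Cartesian differential category \cite{BCS} has a combinator $\D$ which abstracts the total derivative. Motivated by the abelian functor calculus \cite{BJORT}, Cockett and Lemay \cite[Theorem 5.14]{CL} showed that differential combinators on a Cartesian left additive category are in bijection with systems of linearizing combinators $\Lin^C$. The two translations are
\begin{equation}\label{eq:CL}
\Lin^C[f](c,x)=\D[f]((c,0),(0,x)),\qquad \D[f]=\Lin^A[(x,v)\mapsto f(x+v)].
\end{equation}
In \cite[Section 7]{CL} they predicted that linearization should also axiomatize generalized Cartesian differential categories \cite{Cr}, differential restriction categories \cite{CCG}, and tangent categories \cite{Ros,CC14}. The aim of this paper is to supply these axiomatizations. The main case is that of tangent categories.

To see what has to change, consider smooth manifolds. The first formula in (\ref{eq:CL}) uses an origin and the second uses a sum, and a manifold has neither. The origin can be replaced by a section. Given a submersion $q:E\to C$ with a section $s$, let $\Lin(q,s)$ be the bundle over $C$ whose fibre at $c$ is the tangent space of $q^{-1}(c)$ at $s(c)$. Linearization thus changes objects as well as maps, and becomes a functor. The sum can then be replaced by the diagonal, since
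\[ \T M=\Lin(\pi_0:M\times M\to M,\ \langle 1,1\rangle). \]
Two equations of \cite{CL}, that linearization is idempotent and that partial linearizations commute, turn into isomorphisms
\[ \nu:\Lin\to\Lin\Lin,\qquad \chi:\Lin_1\Lin_2\to\Lin_2\Lin_1 . \]
We call a triple $(\Lin,\nu,\chi)$ which satisfies the axioms \ax{LF.1}--\ax{LF.6} below a \textbf{system of linearizing functors}.

Our main theorem says that on a clan, that is, a category with a class of maps behaving like submersions, these systems are equivalent to the tangent structures compatible with the clan. This covers manifolds, schemes and Cartesian differential categories, and in the last case it specializes to (\ref{eq:CL}). Several axioms of a tangent category have no counterpart in a system and are deduced: associativity and commutativity of addition, additivity of the lift and of the flip, and the equation $\ell c=\ell$. When there are negatives, idempotence alone gives the universality of the vertical lift.

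One would like the same statement for every tangent category. Taken literally this is false, because two non-isomorphic tangent structures can induce the same system. It becomes true if one also linearizes formal finite limits of objects, and we prove it in this form for all small categories.

The passage from $\T$ to $\Lin$ is known. Tangent spaces are differential objects \cite{CC14}, and Ching \cite{Ching} constructs a differential bundle from a map with a section and shows that every differential bundle arises this way. In the other direction, the closest work is that of Ikonicoff, Lemay and Van der Linden \cite{ILV}. They show that an idempotent, product preserving assignment of commutative monoids $X\mapsto\mathcal{L}(X)$ gives a tangent structure $\T X=X\times\mathcal{L}(X)$. Our axioms on $\nu$ are a version of theirs in context, and we borrow their use of the Eckmann--Hilton argument. Their construction produces only trivial tangent bundles. Our result for arbitrary categories includes an embedding into a finitely complete tangent category, and the existence of such embeddings is due to Garner \cite{Garner}. To our knowledge, the axiomatization of tangent structures by linearization is new.

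\medskip
\noindent\textbf{Outline:} Section \ref{sec:background} recalls tangent categories and clans. Section \ref{sec:points} treats bundles with sections, and proves the extension lemma on which the rest depends (Lemma \ref{lem:extension}). Section \ref{sec:functors} introduces linearizing functors and constructs their addition. Section \ref{sec:systems} defines systems and proves the first main result (Theorem \ref{thm:main}). It ends by showing that $\chi$ is not determined by $\Lin$ and $\nu$ (Example \ref{ex:flip}). Section \ref{sec:arbitrary} gives the counterexample for general tangent categories (Example \ref{ex:slice}) and the second main result (Theorem \ref{thm:general}). Section \ref{sec:combinators} treats generalized Cartesian differential categories (Corollary \ref{cor:generalized}) and differential restriction categories (Theorem \ref{thm:restriction}). Section \ref{sec:conclusion} has some closing remarks.

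\medskip
\noindent\textbf{Conventions:} Maps are composed in diagrammatic order, so $fg$ is $f$ followed by $g$. Functors are composed in applicative order, and the whiskerings of a natural transformation $\alpha$ are written $F(\alpha)$ and $\alpha_F$. Elements are generalized elements, and $f(x)$ is the value of $f$ at $x$.

\section{Tangent Categories and Clans}\label{sec:background}

In this section we fix the definitions and the running examples. See \cite{CC14,CC18} for more on tangent categories.

\begin{definition}\label{def:tangent}
A \textbf{tangent structure} \cite{CC14,CC18} on a category $\X$ is an endofunctor $\T$ with natural transformations $p:\T\to1$, $0:1\to\T$, $+:\T_2\to\T$, $\ell:\T\to\T^2$ and $c:\T^2\to\T^2$ such that:
\begin{enumerate}[{\bf [T.1]}]
\item The pullback $\T_nM$ of $n$ copies of $p_M$ exists and is preserved by all $\T^k$, and $(p_M,+_M,0_M)$ is a commutative monoid in $\X/M$.
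\item $\ell\,\T(p)=p0$, $0\ell=0\,\T(0)$, and $\ell$ is a homomorphism from $+$ to $\T(+)$.
\item $c\,p_\T=\T(p)$, $\T(0)c=0_\T$, and $c$ is a homomorphism from $\T(+)$ to $+_\T$.
\item $\ell c=\ell$, and
\begin{equation}\label{eq:four}
\ell\ell_\T=\ell\,\T(\ell),\quad cc=1,\quad c_\T\T(c)c_\T=\T(c)c_\T\T(c),\quad \ell_\T\T(c)c_\T=c\,\T(\ell).
\end{equation}
\item The map $v=\langle\pi_0\ell,\pi_10_\T\rangle\T(+):\T_2M\to\T^2M$ exhibits $\T_2M$ as the pullback of $\T(p)$ along $0$, and all $\T^k$ preserve this pullback.
\end{enumerate}
An isomorphism of tangent structures is a natural isomorphism $\T\cong\T'$ which commutes with the five transformations. We write $z:=p0$, an idempotent on $\T$.
\end{definition}

\begin{definition}
A \textbf{clan} \cite{Joyal} is a category with a terminal object and a class of \textbf{display maps}. The class contains the isomorphisms and all maps $M\to1$, and is closed under composition. Pullbacks of display maps along arbitrary maps exist and are display maps. A functor between clans is \textbf{exact} if it preserves the terminal object, display maps, and pullbacks of display maps.

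A tangent structure on a clan is \textbf{compatible} if $\T$ is exact and, for every display map $q:E\to C$, the map $\langle p,\T(q)\rangle:\T E\to E\times_C\T C$ is a display map. Taking $C=1$ shows that every $p_M$ is then a display map.
\end{definition}

\begin{example}
A finitely complete category is a clan in which every map is a display map. A tangent structure is compatible exactly when $\T$ preserves finite limits. This holds for commutative rings and for schemes over a base.
\end{example}

\begin{example}
Smooth manifolds and submersions form a clan. The usual tangent structure is compatible: for a submersion $q$, the map $\T E\to E\times_C\T C$ is a surjection of vector bundles, and so a submersion.
\end{example}

\begin{example}\label{ex:projections}
A category with finite products is a clan whose display maps are the product projections, up to isomorphism. A tangent structure is compatible exactly when $\T$ preserves finite products and every $p_M$ is a projection. This holds for Cartesian differential categories and for the tangent structures of \cite{ILV}.
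\end{example}

\section{Points in Context}\label{sec:points}

In this section we describe the objects that will be linearized, and show that exact constructions on them are controlled by diagonals. Throughout, $\X$ is a clan. The name ``point'' comes from categorical algebra \cite{BB}.

\begin{definition}
A \textbf{point} $A$ is a display map $q:E\to C$ with a section $s$. Its \textbf{total object} is $tA=E$, and its \textbf{base} is $bA=C$. It is \textbf{trivial} if $q$ is invertible. A map of points is a pair of maps $E\to E'$, $C\to C'$ which commute with the projections and the sections. It is a display map if both $C\to C'$ and the \textbf{gap map} $E\to E'\times_{C'}C$ are display maps. We write $\Pt(\X)$ for the category of points.
\end{definition}

This is the usual Reedy condition, and it makes $\Pt(\X)$ a clan. Pullbacks of display maps are computed on bases and total objects separately, and the gap map of a pullback is a pullback of the gap map. An exact functor $F$ induces an exact functor $\Pt(F)$. The functors $t$ and $b$ are exact, and so are the functors $Z,\Delta:\X\to\Pt(\X)$ given by
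\[ ZM=(1_M,1_M),\qquad \Delta M=(\pi_0:M\times M\to M,\ \langle1,1\rangle). \]
For points $A,A'$ over $C$ we write $A\times A'$ for their product over $C$.

A point $A$ is determined up to isomorphism by the idempotent $e_A=qs$ on $E$. A map of points is the same as a map of total objects which commutes with the idempotents. In particular, $e$ is a natural endomorphism of the identity functor of $\Pt(\X)$.

Iterating gives the clan $\Pt^n(\X)$ of \textbf{$n$-fold points}. Such a point $D$ has a total object $E$ with $n$ commuting idempotents $e_1,\dots,e_n$, one for each \textbf{direction}, and it has a base in each direction, which is an $(n-1)$-fold point. The Reedy conditions are symmetric, so directions may be permuted. For example, let $U_1$, $U_2$ and $C$ split $e_1$, $e_2$ and $e_1e_2$ in a double point. The conditions say that $U_1\to C$, $U_2\to C$ and $E\to U_1\times_CU_2$ are display maps.

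\begin{lemma}\label{lem:core}
For a double point $D$ in any clan, the equalizer of $e_1$ and $e_2$ exists and is preserved by all exact functors. It is the total object of a point $K(D)$ over $C$, and the functor $K$ is exact.
\end{lemma}
\begin{proof}
Let $K(D)$ be the pullback of $E\to U_1\times_CU_2$ along the map $C\to U_1\times_CU_2$ given by the two sections. An element $\xi$ of $E$ lies in this pullback when $e_1(\xi)=e_1(e_2(\xi))=e_2(\xi)$. For commuting idempotents this is equivalent to $e_1(\xi)=e_2(\xi)$. The construction uses only pullbacks of display maps, so exact functors preserve it.

Since limits commute, $K$ preserves the terminal object and pullbacks of display maps. If $D\to D'$ is a display map, the gap map of $K(D)\to K(D')$ is a pullback of the display map $E\to E'\times_{(U_1'\times_{C'}U_2')}(U_1\times_CU_2)$.
\end{proof}

The $n$-fold point $\Delta^nM$ has total object $M^{2^n}$. Its coordinates $x_S$ are indexed by the subsets of $\{1,\dots,n\}$, and $e_i(x)_S=x_{S\setminus\{i\}}$. The functor $\Delta^n$ is right adjoint to the total object functor. The counit $\varepsilon$ is the coordinate at $S=\{1,\dots,n\}$, and the unit $\eta_D:D\to\Delta^nE$ has coordinates $\prod_{i\notin S}e_i$.

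\begin{lemma}\label{lem:extension}
\begin{enumerate}[(i)]
\item For a point $A$, the map $\eta_A:A\to\Delta E$ is the equalizer of $\Delta(e_A)$ and $e_{\Delta E}$. Every exact functor preserves this equalizer.
\item Let $F,G:\Pt^n(\X)\to\Y$ be exact, and let $\theta:F\Delta^n\to G\Delta^n$ be natural with $F(e_i)\theta=\theta\,G(e_i)$ for all $i$. Then $\theta$ extends to a unique natural transformation $\alpha:F\to G$. It is determined by
\begin{equation}\label{eq:extend}
\alpha_D\,G(\eta_D)=F(\eta_D)\,\theta_E,
\end{equation}
where $G(\eta_D)$ is monic. It is invertible if $\theta$ is.
\end{enumerate}
In particular, natural transformations $F\to G$ which agree at all $\Delta^nM$ are equal.
\end{lemma}
\begin{proof}
For (i), the two idempotents send $(x,y)$ to $(e(x),e(y))$ and to $(x,x)$. Their equalizer is therefore $\eta_A=\langle e,1\rangle$. They commute, and they split through the display maps $\Delta E\to\Delta C$ and $\Delta E\to ZE$. The maps $\Delta C\to ZC$ and $ZE\to ZC$ are display maps. So is $\Delta E\to\Delta C\times_{ZC}ZE$, which is the identity on bases and $1\times q$ on total objects. We thus have a double point in the clan $\Pt(\X)$, and Lemma \ref{lem:core} applies.

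For (ii), first let $n=1$. The map $\theta_E$ intertwines $F\Delta(e_A)$ with $G\Delta(e_A)$ by naturality, and $F(e_{\Delta E})$ with $G(e_{\Delta E})$ by hypothesis. By (i), it restricts to a unique $\alpha_A$ satisfying (\ref{eq:extend}), and this is natural in $A$. For $A=\Delta M$, composing (\ref{eq:extend}) with $G\Delta(\varepsilon)$ gives $\alpha_{\Delta M}=\theta_M$, by a triangle identity. Any natural extension satisfies (\ref{eq:extend}), so $\alpha$ is unique. If $\theta$ is invertible, the extension of $\theta^{-1}$ is inverse to $\alpha$.

For $n>1$, extend $\theta$ along $\Delta^{n-1}$ by induction. By uniqueness, the result still commutes with the remaining idempotent. Now apply the case $n=1$ to the clan $\Pt^{n-1}(\X)$.
\end{proof}

\section{Linearizing Functors}\label{sec:functors}

We now introduce linearization of a single point. The interaction of two linearizations is left to the next section.

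\begin{definition}\label{def:LF}
A \textbf{linearizing functor} on a clan $\X$ is a functor $\Lin:\Pt(\X)\to\Pt(\X)$ with a natural transformation $\nu:\Lin\to\Lin\Lin$ such that:
\begin{enumerate}[{\bf [LF.1]}]
\item $\Lin$ is exact, $b\Lin=b$, and $\Lin$ sends trivial points to trivial points.
\item There exists a natural operation $m_A:\Lin A\times\Lin A\to\Lin A$ over the base, for which the section is a two-sided unit.
\item $\nu$ is invertible, is the identity on bases, and satisfies $\nu_\Lin=\Lin(\nu)$.
\end{enumerate}
\end{definition}

These axioms can be compared with those of \cite[Definition 5.1]{CL}. Functoriality is the chain rule \ax{L.5}. By \ax{LF.1}, $\Lin$ preserves products over each base, as in \ax{L.3} and \ax{L.4}, and commutes with change of base, as in \ax{L.8}. The axioms \ax{LF.2} and \ax{LF.3} correspond to additivity \ax{L.2} and idempotence \ax{L.6}. The operation in \ax{LF.2} is not part of the data, because there is a canonical choice.

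\begin{lemma}\label{lem:addition}
Let $(\Lin,\nu)$ be a linearizing functor. Exactly one operation $+$ as in \ax{LF.2} makes each $\nu_A$ a homomorphism from $+_A$ to $+_{\Lin A}$. It is associative and commutative. Moreover, for every unital operation $\mu:B\times B\to B$ on a point,
\begin{equation}\label{eq:EH}
+_B=\Lin(\mu).
\end{equation}
\end{lemma}
\begin{proof}
Let $m$ be as in \ax{LF.2}. The operations $m_B$ and $\Lin(\mu)$ on $\Lin B$ have the same unit. By naturality of $m$, the second is a homomorphism for the first. By the Eckmann--Hilton argument they are equal, associative and commutative.

If $m'$ is another such operation, taking $\mu=m_A$ gives $m'_{\Lin A}=\Lin(m_A)=m_{\Lin A}$. So $m_\Lin$ does not depend on the choice of $m$. Put $+=(\nu\times\nu)\,m_\Lin\,\nu^{-1}$. This is natural and unital, so $+_\Lin=m_\Lin$. Hence $\nu$ is a homomorphism for $+$, and no other operation has this property. Associativity and commutativity are inherited from $m_\Lin$.
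\end{proof}

We call $+$ the \textbf{addition} of $\Lin$. The next result uses only \ax{LF.1}. An \textbf{exact section} is an exact functor $\bT:\X\to\Pt(\X)$ with $b\bT=1$. We write $\bT M=(p_M:\T M\to M,\ 0_M)$ and $z=p0$. A tangent structure is compatible precisely when $(\T,p,0)$ is an exact section.

\begin{proposition}\label{prop:sections}
The assignment $\Lin\mapsto\Lin\Delta$ is an equivalence between functors satisfying \ax{LF.1} and exact sections. Morphisms on both sides are natural transformations which are the identity on bases. The inverse sends $\bT$ to the functor $\Lin_\bT$ with
\begin{equation}\label{eq:LT}
t\Lin_\bT(A)=\{\xi\in\T E:\T(e_A)(\xi)=z(\xi)\}.
\end{equation}
\end{proposition}
\begin{proof}
Given $\bT$, put $\Lin_\bT=K\,\Pt(\bT)$. By Lemma \ref{lem:core} this is exact and is described by (\ref{eq:LT}). It preserves bases, and it preserves trivial points, for which $e_A=1$. For $A=\Delta M$, the condition on $(\xi_0,\xi_1)\in\T M\times\T M$ reads $(\xi_0,\xi_0)=(z(\xi_0),z(\xi_1))$. This says $\xi_0=z(\xi_1)$, so $\Lin_\bT\Delta\cong\bT$.

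Conversely, let $\Lin$ satisfy \ax{LF.1} and put $\bT=\Lin\Delta$. The map $e_A$ is the only endomorphism of $A$ over its base which factors through a trivial point over that base. Hence $\Lin(e_A)=e_{\Lin A}$. By Lemma \ref{lem:extension}(i), $\Lin A$ is the equalizer of $\bT(e_A)$ and $e_{\bT E}$, which is $\Lin_\bT A$. Both isomorphisms are natural in all their arguments.
\end{proof}

From now on we identify $\Lin$ with $\Lin_\bT$. Applying $\Lin$ in direction $i$ defines an exact endofunctor $\Lin_i$ of $\Pt^n(\X)$, the \textbf{partial linearization}. It satisfies $\Lin_i(e_j)=e_j$ for all $j$.

We will need a formula for a composite $W=\Lin_{i_1}\cdots\Lin_{i_k}$. Let $z_r=\T^{r-1}(z_{\T^{k-r}})$ for $1\le r\le k$. These are commuting idempotents on $\T^k$. Since $\T$ preserves the equalizers (\ref{eq:LT}), induction on $k$ gives
\begin{equation}\label{eq:word}
tW(D)=\{\xi\in\T^kE: z_r(\xi)=\T^k(e_{i_r})(\xi)\text{ for all }r\},
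\end{equation}
with idempotents the restrictions of the $\T^k(e_j)$. For $D=\Delta^nM$ the condition is $\xi_{S\setminus\{i_r\}}=z_r(\xi_S)$ for all $S$ and $r$. So if every direction occurs in $W$, then $\T^k(\varepsilon)$ gives an identification
\begin{equation}\label{eq:diagword}
tW(\Delta^nM)\cong\{\zeta\in\T^kM: z_r(\zeta)=z_{r'}(\zeta)\text{ whenever }i_r=i_{r'}\},
\end{equation}
under which $e_{i_r}$ acts as $z_r$.

\begin{example}
For manifolds, (\ref{eq:LT}) is the bundle of vertical vectors along the section, as described in the introduction. In general it is the bundle constructed in \cite{Ching}.
\end{example}

\begin{example}\label{ex:CDC}
In a Cartesian differential category, a map $f:C\times A\to B$ with $f(c,0)=0$ gives a map between the points $C\times A$ and $C\times B$ with their zero sections. By (\ref{eq:LT}), $\Lin$ sends it to $\Lin^C[f]$. The map $(x,v)\mapsto(x,x+v)$ goes from $A\times A$, with its zero section, to $\Delta A$, and $\Lin$ inverts it. Its composite with $\Delta(f)$, for $f:A\to B$, is $(x,v)\mapsto(f(x),f(x+v))$. So $\bT=\Lin\Delta$ specializes to the second formula of (\ref{eq:CL}).
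\end{example}

\section{Systems of Linearizing Functors}\label{sec:systems}

In this section we add the remaining axioms and prove the correspondence with tangent structures.

Let $\Lin A=(q:V\to C,\ 0)$. The projection $\pi_0:V\times_CV\to V$ has the two sections $\langle1,q0\rangle$ and $\langle1,1\rangle$. These give points $V_0$ and $V_\Delta$ over $V$, and the \textbf{shear} of $A$ is the map of points
\[ \langle\pi_0,+\rangle:V_0\to V_\Delta . \]
On multiple points, we write $\nu^i$ and $+^i$ for $\nu$ and $+$ applied in direction $i$. A transformation $\chi:\Lin_1\Lin_2\to\Lin_2\Lin_1$ on double points can be applied in any ordered pair of distinct directions, giving $\chi^{ij}:\Lin_i\Lin_j\to\Lin_j\Lin_i$.

\begin{definition}\label{def:system}
A \textbf{system of linearizing functors} on a clan is a linearizing functor $(\Lin,\nu)$ with an \textbf{interchange} $\chi:\Lin_1\Lin_2\to\Lin_2\Lin_1$. This is a natural transformation on $\Pt^2(\X)$ which is the identity on the base in each direction. We require:
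\begin{enumerate}[{\bf [LF.1]}]
\setcounter{enumi}{3}
\item $\Lin$ inverts every shear.
\item $\chi^{12}\chi^{21}=1$, and $\chi^{12}_{\Lin_3}\,\Lin_2(\chi^{13})\,\chi^{23}_{\Lin_1}=\Lin_1(\chi^{23})\,\chi^{13}_{\Lin_2}\,\Lin_3(\chi^{12})$.
\item $\nu^1_{\Lin_2}\,\Lin_1(\chi)\,\chi_{\Lin_1}=\chi\,\Lin_2(\nu^1)$.
\end{enumerate}
An isomorphism of systems is a natural isomorphism $\Lin\cong\Lin'$, the identity on bases, which commutes with $\nu$ and $\chi$.
\end{definition}

Axiom \ax{LF.4} says that translation does not affect linearization, and it takes the place of \ax{L.1}. If the addition has negatives, then shears are invertible and \ax{LF.4} holds automatically. The interchange takes the place of \ax{L.7}. By \ax{LF.5}, the order of linearizations can be changed coherently. By \ax{LF.6}, repeating a linearization commutes with moving it past another one.

The following lemma translates between the data for $\Lin$ and the data for $\T$.

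\begin{lemma}\label{lem:dictionary}
Let $\Lin=\Lin_\bT$. Restriction to the subobjects (\ref{eq:word}) gives bijections between:
\begin{enumerate}[(i)]
\item natural operations $\T_2\to\T$ over $p$ with unit $0$, and operations as in \ax{LF.2};
\item natural maps $\ell:\T\to\T^2$ with $\ell p_\T=p0=\ell\,\T(p)$ and $0\ell=0\,\T(0)$, and natural maps $\nu:\Lin\to\Lin\Lin$ which are the identity on bases;
\item natural maps $c:\T^2\to\T^2$ with $c\,p_\T=\T(p)$, $c\,\T(p)=p_\T$, $\T(0)c=0_\T$ and $0_\T c=\T(0)$, and interchanges $\chi$.
\end{enumerate}
The map $\nu$ is invertible if and only if every $\ell_M$ is an equalizer of $z_\T$ and $\T(z)$. The four equations (\ref{eq:four}) are equivalent, respectively, to $\nu\nu_\Lin=\nu\Lin(\nu)$, the two equations of \ax{LF.5}, and \ax{LF.6}.
\end{lemma}
\begin{proof}
By (\ref{eq:diagword}), the total objects of $\Lin\Delta M$ and $\Lin\Delta M\times\Lin\Delta M$ are $\T M$ and $\T_2M$. That of $\Lin\Lin\Delta M$ is the equalizer of $z_\T$ and $\T(z)$. Both $\Lin_1\Lin_2\Delta^2M$ and $\Lin_2\Lin_1\Delta^2M$ have total object $\T^2M$. Their idempotents $(e_1,e_2)$ are $(z_\T,\T(z))$ and $(\T(z),z_\T)$ respectively.

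So the conditions on $+$, $\ell$ and $c$ say exactly that they give maps of the required kind at diagonal points. All the functors involved are exact and send $e_i$ to $e_i$. By Lemma \ref{lem:extension}, these maps extend uniquely to all points. The unit laws and the conditions on bases persist, being equations between transformations of exact functors. The criterion for invertibility comes from the same lemma. Since $\eta\varepsilon=1$ on total objects, (\ref{eq:extend}) shows that the extensions are the restrictions of $+_E$, $\ell_E$ and $c_E$.

Suppose $\alpha$ is the restriction of a transformation $\gamma$ between powers of $\T$. Then $\Lin_i(\alpha)$ is the restriction of $\T(\gamma)$, and $\alpha_{\Lin_i}$ is the restriction of $\gamma_\T$. Hence each equation in (\ref{eq:four}) restricts to the stated equation for $\Lin$. Conversely, the domains of the latter equations are $\Lin$, $\Lin_1\Lin_2$ and $\Lin_1\Lin_2\Lin_3$, in which no direction is repeated. By (\ref{eq:diagword}) their values at $\Delta^nM$ are the whole of $\T^nM$, so evaluating there recovers (\ref{eq:four}).
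\end{proof}

\begin{lemma}\label{lem:shear}
Let $(\Lin,\nu)$ be a linearizing functor. Let $\ell$ and $+$ correspond to $\nu$ and to its addition. Then \ax{LF.4} is equivalent to \ax{T.5}.
\end{lemma}
\begin{proof}
The points $V_0$ and $V_\Delta$ are exact functors of $A$. Indeed, for a display map $A\to A'$, their gap maps are pullbacks of the gap map of $\Lin A\to\Lin A'$. By Lemma \ref{lem:extension}, it is enough to test \ax{LF.4} at $A=\Delta M$, where $V=\T M$.

An element of $\T(\T_2M)$ is a pair $(\xi,\zeta)$ in $\T^2M$ with $\T(p)(\xi)=\T(p)(\zeta)$. By (\ref{eq:LT}), it lies in $\Lin V_\Delta$ when $\xi=z_\T(\zeta)$. So $(\xi,\zeta)\mapsto\zeta$ identifies $\Lin V_\Delta$ with the set of $\zeta$ for which $\T(p)(\zeta)$ is fixed by $z$. This is the pullback of $\T(p)$ along $0$.

The pair lies in $\Lin V_0$ when $\xi=z_\T(\xi)$ and $\T(z)(\xi)=z_\T(\zeta)$. Equivalently, $\xi=0_\T(x)$ for some $x$, and $\zeta$ lies over $p(x)$ in the equalizer of $z_\T$ and $\T(z)$. As $\nu$ is invertible, this means $\zeta=\ell(y)$ for a unique $y$ with $p(y)=p(x)$. So $\Lin V_0\cong\T_2M$.

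Under these identifications, the linearized shear sends $(y,x)$ to $\T(+)(0_\T(x),\ell(y))=v(y,x)$. It is therefore invertible exactly when $v$ gives the pullback in \ax{T.5}. This is a pullback of the display map $\T(p)$, so all $\T^k$ preserve it.
\end{proof}

We can now go in both directions, beginning with the easier one.

\begin{proposition}\label{prop:TtoL}
A compatible tangent structure induces a system $(\Lin_\bT,\nu,\chi)$, where $\nu$ and $\chi$ are the restrictions of $\ell$ and $c$. Its addition is the restriction of $+$.
\end{proposition}
\begin{proof}
We have $\ell p_\T=\ell c\,p_\T=\ell\,\T(p)=p0$. Together with $cc=1$, this shows that the hypotheses of Lemma \ref{lem:dictionary} hold. So we obtain \ax{LF.2}, \ax{LF.5}, \ax{LF.6}, and $\nu\nu_\Lin=\nu\Lin(\nu)$.

The unit laws give $p_\T(v(y,x))=x$ and $v(y,z(y))=\ell(y)$. By \ax{T.5}, it follows that $\ell$ is the subobject of $\T^2M$ on which both $\T(p)$ and $p_\T$ give zero vectors. This is the equalizer of $z_\T$ and $\T(z)$. So $\nu$ is invertible and \ax{LF.3} holds.

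By \ax{T.2}, $\nu$ is a homomorphism from $+$ to $\Lin(+)$. The Eckmann--Hilton argument of Lemma \ref{lem:addition} gives $\Lin(+)=+_\Lin$, so $+$ is the addition of $\Lin$. Lemma \ref{lem:shear} now gives \ax{LF.4}.
\end{proof}

\begin{proposition}\label{prop:LtoT}
A system $(\Lin,\nu,\chi)$ induces a compatible tangent structure with $\bT=\Lin\Delta$. Its $+$, $\ell$ and $c$ correspond to the addition, $\nu$ and $\chi$.
\end{proposition}
\begin{proof}
Since $\bT$ is exact, the pullbacks $\T_n$ exist and are preserved by all $\T^k$. Lemma \ref{lem:addition} gives the rest of \ax{T.1}. It also shows that $\nu$ is a homomorphism from $+$ to $\Lin(+)$, which at $\Delta M$ gives \ax{T.2}. Lemma \ref{lem:dictionary} gives the equations (\ref{eq:four}) and the two equations in \ax{T.3}. Lemma \ref{lem:shear} gives \ax{T.5}. Two things remain to be proved.

\medskip\noindent\emph{The flip is additive.} Let $D$ be a double point. In direction $1$, the composite on the left of \ax{LF.6} is a homomorphism
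\[ (\Lin_1\Lin_2D,\ +^1_{\Lin_2D})\longrightarrow(\Lin_2\Lin_1\Lin_1D,\ \Lin_2\Lin_1(+^1_D)). \]
To see this, consider its three factors in turn.
\begin{enumerate}[(a)]
\item $\nu^1_{\Lin_2D}$ is a homomorphism from $+^1_{\Lin_2D}$ to $+^1_{\Lin_1\Lin_2D}$, by Lemma \ref{lem:addition}.
\item $\Lin_1(\chi_D)$ is a homomorphism from $+^1_{\Lin_1\Lin_2D}$ to $+^1_{\Lin_2\Lin_1D}$, by naturality of $+$. The latter operation equals $\Lin_1\Lin_2(+^1_D)$, by (\ref{eq:EH}) applied in direction $1$.
\item $\chi_{\Lin_1D}$ is a homomorphism from $\Lin_1\Lin_2(+^1_D)$ to $\Lin_2\Lin_1(+^1_D)$, by naturality of $\chi$.
\end{enumerate}
By \ax{LF.6} this composite is $\chi_D\Lin_2(\nu^1_D)$. The map $\Lin_2(\nu^1_D)$ is an isomorphism of monoids from $\Lin_2(+^1_D)$ to $\Lin_2\Lin_1(+^1_D)$. So $\chi_D$ is a homomorphism from $+^1_{\Lin_2D}$ to $\Lin_2(+^1_D)$. At $D=\Delta^2M$, this says that $c$ is a homomorphism from $+_\T$ to $\T(+)$. Since $cc=1$, we obtain \ax{T.3}.

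\medskip\noindent\emph{The flip fixes the lift.} The map $c_E$ exchanges $z_\T$ with $\T(z)$ and commutes with $\T^2(e_A)$. By (\ref{eq:word}), it restricts to a natural map $\sigma:\Lin\Lin\to\Lin\Lin$. The last three equations of (\ref{eq:four}) restrict to
\[ \sigma\sigma=1,\qquad \sigma_\Lin\Lin(\sigma)\sigma_\Lin=\Lin(\sigma)\sigma_\Lin\Lin(\sigma),\qquad \nu_\Lin\Lin(\sigma)\sigma_\Lin=\sigma\Lin(\nu). \]
Put $\varphi=\nu\sigma\nu^{-1}:\Lin\to\Lin$, and let $\alpha=\Lin(\varphi)$, $\beta=\varphi_\Lin$ and $\kappa=\nu_\Lin=\Lin(\nu)$. Then
\[ \Lin(\sigma)=\kappa^{-1}\alpha\kappa,\qquad \sigma_\Lin=\kappa^{-1}\beta\kappa . \]
The three equations now give $\alpha\alpha=\beta\beta=1$, then $\beta\alpha\beta=\alpha\beta\alpha$, and finally $\alpha\beta=\sigma$. Naturality of $\varphi$ gives $\alpha\beta=\beta\alpha$. So the second equation forces $\alpha=\beta$, and therefore $\sigma=1$. At $\Delta M$ this says $\ell c=\ell$.
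\end{proof}

These two propositions give the first main result.

\begin{theorem}\label{thm:main}
For every clan $\X$, there is an equivalence between the groupoids of:
\begin{enumerate}[(i)]
\item compatible tangent structures on $\X$;
\item systems of linearizing functors on $\X$.
\end{enumerate}
It is given by $\bT\mapsto\Lin_\bT$ and $\Lin\mapsto\Lin\Delta$. The tangent structures with negatives correspond to the systems whose addition has negatives, and for these \ax{LF.4} is redundant.
\end{theorem}
\begin{proof}
Proposition \ref{prop:sections} is the equivalence on underlying functors. For a fixed $\bT$, the constructions of Propositions \ref{prop:TtoL} and \ref{prop:LtoT} are mutually inverse. For $\ell$ and $c$ this is Lemma \ref{lem:dictionary}. For $+$, use in addition the last statement of Proposition \ref{prop:TtoL}.

Since $\nu$ and $\chi$ are restrictions of $\ell$ and $c$, an isomorphism of exact sections commutes with $\ell$ and $c$ exactly when the induced isomorphism commutes with $\nu$ and $\chi$. It then preserves addition, by the uniqueness in Lemma \ref{lem:addition}. Finally, negatives on $\T$ restrict to negatives on $\Lin$, and negatives on $\Lin$ give negatives on $\Lin\Delta$.
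\end{proof}

In \cite{CL}, the symmetry of partial linearization is an equation. We end this section by showing that it cannot be reduced to a property of $(\Lin,\nu)$, even for the clan of projections. The example uses the observation of Burke and MacAdam \cite{BM} that the Jacobi identity can be written as a braid equation for a flip.

\begin{example}\label{ex:flip}
Let the objects of $\X$ be the pairs $(\g,U)$ of a finite-dimensional real Lie algebra and a finite-dimensional real vector space. A map is a pair $(\phi,f)$ of a Lie algebra homomorphism and a smooth function. Regard $(\g,U)$ as the space $W=\g\times U$, with bracket $[(a,u),(a',u')]=([a,a'],0)$, and regard $(\phi,f)$ as the function $\phi\times f$.

The usual tangent structure on vector spaces restricts to $\X$, with $\T(\g,U)=(\g,U\times W)$. The pullbacks in \ax{T.1} and \ax{T.5} are computed in the second component. This structure is compatible with the clan of projections. Define a second flip by
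\[ c'(x,a_1,a_2,a_{12})=(x,\ a_2,\ a_1,\ a_{12}+[a_1,a_2]). \]
This is a map of $\X$. It is natural, because the derivative of $\phi\times f$ at any point preserves the bracket. Bilinearity gives \ax{T.3} and $\ell c'=\ell$, and antisymmetry gives $c'c'=1$.

On $\T^3$, omit the base point and use coordinates $(a_1,a_2,a_3,a_{12},a_{13},a_{23},w)$. The Lie algebra component of $\T(\g,U)$ is still $\g$. So the values of $\T(c')$ and $c'_\T$ are, respectively,
\begin{gather*}
(a_2,\ a_1,\ a_3,\ a_{12}+[a_1,a_2],\ a_{23},\ a_{13},\ w+[a_{13},a_2]+[a_1,a_{23}]),\\
(a_1,\ a_3,\ a_2,\ a_{13},\ a_{12},\ a_{23}+[a_2,a_3],\ w).
\end{gather*}
Both $\ell_\T\T(c')c'_\T$ and $c'\T(\ell)$ send $(x,u,v,w)$ to $(0,0,u,v,0,0,w+[u,v])$. The two sides of the braid equation both have first six coordinates
\[ (a_3,\ a_2,\ a_1,\ a_{23}+[a_2,a_3],\ a_{13}+[a_1,a_3],\ a_{12}+[a_1,a_2]). \]
Their last coordinates are $w+[a_1,a_{23}]+[a_{12},a_3]$ plus, respectively, $[a_1,[a_2,a_3]]$ and $[[a_1,a_2],a_3]+[a_2,[a_1,a_3]]$. These agree by the Jacobi identity. So $c'$ gives a second compatible tangent structure, with the same $\T$, $p$, $0$, $+$ and $\ell$.

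The two structures are not isomorphic. Suppose that $\alpha:\T\to\T$ is an isomorphism from the first to the second. At $M=(\g,0)$ it is given by a diffeomorphism $\alpha_0$ of $\g$. We have $\T M=M\times(0,\g)$, and $\alpha$ respects products and zero sections. So $\T(\alpha)\alpha_\T$ sends $(x,a_1,a_2,0)$ to $(x,\alpha_0(a_1),\alpha_0(a_2),0)$. Compatibility with the flips forces $[\alpha_0(a_1),\alpha_0(a_2)]=0$ for all $a_1,a_2$. This fails when $\g$ is not abelian.

Hence one linearizing functor can underlie two non-isomorphic systems. If we allow all anticommutative algebras in place of Lie algebras, the same calculation shows that the braid equation in \ax{LF.5} is independent of the other axioms.
\end{example}

\section{Linearization in Arbitrary Tangent Categories}\label{sec:arbitrary}

We would like to remove the compatibility hypothesis from Theorem \ref{thm:main}. It cannot simply be dropped, because linearization of the points of $\X$ can lose information.

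\begin{example}\label{ex:slice}
Let $G$ be a nonzero abelian group, and let $\X$ be the category of abelian groups $r:E\to G$ over $G$. It has all finite limits. Define
\[ \T E=E\times E,\qquad \T'E=E\times\ker r, \]
both lying over $G$ through the first factor. The usual formulas, such as $p(x,u)=x$, $\ell(x,u)=(x,0,0,u)$ and $c(x,u,v,w)=(x,v,u,w)$, make both into tangent structures. They are the two standard tangent structures on a slice (see \cite{CLan}). They are not isomorphic, since only $\T'$ preserves the terminal object.

Both functors preserve pullbacks, so (\ref{eq:LT}) makes sense for each. For $\T$ it gives $\{(x,u):e(x)=x,\ e(u)=0\}$. Since $e$ is a map over $G$, the condition $e(u)=0$ implies $r(u)=0$. So $\T'$ gives the same object. The restrictions of $\ell$ and of $c$ also agree. Thus $\T$ and $\T'$ induce the same system.
\end{example}

The remedy is to linearize formal products and pullbacks too. We use the following standard fact about finite limit sketches \cite[Chapter 6]{Kelly}. Let $\X$ be a small category and let $\Phi$ be a set of finite limit cones in $\X$. There is a finitely complete category $\X_\Phi$ with a fully faithful functor $J:\X\to\X_\Phi$ which sends the cones of $\Phi$ to limit cones. For every finitely complete $\Y$, restriction along $J$ is an equivalence from finite limit preserving functors $\X_\Phi\to\Y$ to functors $\X\to\Y$ which send $\Phi$ to limit cones. We regard $\X$ as a full subcategory of $\X_\Phi$, and $\X_\Phi$ as a clan in which all maps are display maps.

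\begin{definition}
An \textbf{extended system} on a small category $\X$ is a set $\Phi$ of finite limit cones together with a system of linearizing functors on $\X_\Phi$, such that:
\begin{enumerate}[{\bf [XL.1]}]
\item For $M$ in $\X$ and $n\geq1$, the total object of $(\Lin\Delta M)^n$ lies in $\X$, up to isomorphism. In particular, $t\Lin\Delta$ restricts to an endofunctor $\T$ of $\X$.
\item $\Phi$ consists of exactly those finite cones $\gamma$ for which $\T^k\gamma$ is a limit cone in $\X$ for all $k\geq0$.
\end{enumerate}
An isomorphism of extended systems is an isomorphism of systems with the same $\Phi$.
\end{definition}

The first axiom says that the tangent bundles of actual objects are actual objects. The second removes any freedom in the choice of $\Phi$. This gives the second main result, in which $\X$ need not even have products.

\begin{theorem}\label{thm:general}
For every small category $\X$, there is an equivalence between the groupoids of:
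\begin{enumerate}[(i)]
\item tangent structures on $\X$;
\item extended systems on $\X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given an extended system, Theorem \ref{thm:main} makes $\X_\Phi$ a tangent category. By \ax{XL.1}, the full subcategory $\X$ is closed under all $\T_n$. Since $J$ reflects limits, the tangent structure restricts to $\X$.

Conversely, given a tangent structure on $\X$, define $\Phi$ by \ax{XL.2}. Isomorphic tangent structures give the same $\Phi$. The functor $\T$ maps $\Phi$ into itself, so $J\T$ extends to a finite limit preserving endofunctor $\overline{\T}$ of $\X_\Phi$. Restriction along $J$ is fully faithful on such functors, so $p$, $0$, $\ell$ and $c$ extend uniquely.

The pullbacks of \ax{T.1} belong to $\Phi$. So the finite limit preserving functor $\overline{\T}_n$ restricts to $J\T_n$, and $+$ also extends uniquely. All the equations of Definition \ref{def:tangent} persist, by faithfulness of restriction.

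For \ax{T.5}, consider the comparison from $\overline{\T}_2$ to the pullback of $\overline{\T}(p)$ along $0$. It is a natural transformation between finite limit preserving functors. It is invertible on $\X$, because the pullbacks of \ax{T.5} belong to $\Phi$. It is therefore invertible everywhere. So $\overline{\T}$ is a compatible tangent structure on $\X_\Phi$, and Theorem \ref{thm:main} turns it into a system satisfying \ax{XL.1} and \ax{XL.2}.

By the universal property of $J$, a compatible tangent structure on $\X_\Phi$ which restricts to $\X$ is determined up to unique isomorphism by that restriction. Likewise, isomorphisms between restrictions extend uniquely. So the two constructions are inverse equivalences.
\end{proof}

\section{Linearizing Combinators Revisited}\label{sec:combinators}

We now turn to the other two settings named in \cite{CL}. It is convenient to list their axioms together, in term notation. In a Cartesian restriction category \cite{CCG}, a term is defined where all its subterms are defined, and an equation includes equality of domains. We write $u|_w$ for $u$ restricted to the domain of $w$.

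Suppose that each object $A$ is assigned a total commutative monoid $\V A$, with $\V\V A=\V A$, $\V(A\times B)=\V A\times\V B$, and $\V1$ terminal. A differential combinator sends $f:A\to B$ to $\D f:A\times\V A\to\V B$, subject to the following axioms \cite{CCG,Cr}. We put the vector argument second, as in \cite{CL}.
\begin{enumerate}[{\bf [DR.1]}]
\item $\D[+]((x,y),(u,v))=u+v$ and $\D[0]=0$.
\item $\D f(x,u+v)=\D f(x,u)+\D f(x,v)$ and $\D f(x,0)=0|_{f(x)}$.
\item $\D[1](x,v)=v$ and $\D[\pi_i](x,v)=\pi_i(v)$.
\item $\D\langle f,g\rangle=\langle\D f,\D g\rangle$.
\item $\D[fg](x,v)=\D g(f(x),\D f(x,v))$.
\item $\D^2f((x,u),(0,w))=\D f(x,w)$.
\item $\D^2f((x,u),(v,0))=\D^2f((x,v),(u,0))$.
\item $\D[\overline{f}](x,v)=v|_{f(x)}$, where $\overline f$ is the restriction idempotent of $f$.
\item $\D f(x,v)$ is defined exactly where $f(x)$ is.
\end{enumerate}
When all maps are total, this is a \textbf{generalized Cartesian differential category}. When $\V A=A$ for all $A$, it is a \textbf{differential restriction category}, and the underlying structure is a \textbf{Cartesian left additive restriction category}.

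First suppose that all maps are total, and use the clan of projections. A \textbf{framing} of a system is a family of isomorphisms $\Lin\Delta A\cong A\times\V A$ of commutative monoids over $A$, with two properties. In the resulting coordinates, $\Lin\Delta(\pi_i)=\pi_i\times\pi_i$. Also, the components of $\nu$ and $\chi$ at diagonal points are $(x,v)\mapsto(x,0,0,v)$ and $(x,u,v,w)\mapsto(x,v,u,w)$.

\begin{corollary}\label{cor:generalized}
Generalized Cartesian differential structures on $(\X,\V)$ are in bijection with isomorphism classes of framed systems of linearizing functors.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} and Example \ref{ex:projections}, a class of framed systems is the same as a tangent structure with $\T A=A\times\V A$ and $\T(\pi_i)=\pi_i\times\pi_i$, whose structural maps are the ones just displayed. The rest is the usual translation, as in \cite[Section 4]{CC14}.

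Write $\T f=\langle\pi_0f,\D f\rangle$. Functoriality and the condition on projections amount to \ax{DR.3}--\ax{DR.5}. Naturality of $0$ and $+$ is \ax{DR.2}. Naturality of $\ell$ and $c$ reads
\[ \D^2f((x,0),(0,w))=\D f(x,w),\qquad \D^2f((x,u),(v,w))=\D^2f((x,v),(u,w)). \]
Splitting $(v,w)=(v,0)+(0,w)$ shows that, given \ax{DR.2}, this pair is equivalent to \ax{DR.6} and \ax{DR.7}. Axiom \ax{T.3} at the object $\V A$, evaluated at the base point $0$, gives \ax{DR.1}.

Conversely, suppose that $\D$ satisfies the axioms. The structural maps are built from projections, zeros and sums. By \ax{DR.1} and \ax{DR.3}--\ax{DR.5}, $\T$ acts on such maps by the same formulas in the vector coordinates. The remaining tangent equations follow by substitution, and \ax{T.5} holds because $v((x,y),(x,u))=(x,u,0,y)$.
\end{proof}

For restriction categories, linearization can again be a combinator. The one new feature is that it depends only on the behaviour of a map near zero. For $f:C\times A\to B$ we write $\Lin_xf(c,x)$ for the value of $\Lin^C[f]:C\times A\to B$. The subscript names the variable being linearized, and all other variables form the context.

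\begin{definition}
A \textbf{system of linearizing combinators} on a Cartesian left additive restriction category is a family of operators $\Lin^C$ such that:
\begin{enumerate}[{\bf [RL.1]}]
\item $\Lin_x(k+x)=x$, where $k$ is a variable of the context.
\item $h=\Lin^C[f]$ satisfies $h(c,x+y)=h(c,x)+h(c,y)$ and $h(c,0)=0|_{f(c,0)}$.
\item $\Lin_x\pi_i(x)=\pi_i(x)$.
\item $\Lin_xg(c,f(c,x))=h(c,\Lin_xf(c,x))$, where $h(c,y)=\Lin_yg(c,f(c,0)+y)$.
\item $\Lin_x\Lin_xf(c,x)=\Lin_xf(c,x)$.
\item $\Lin_x\Lin_yf(c,x,y)=\Lin_y\Lin_xf(c,x,y)$.
\item $\Lin^{C'}[(h\times1)f]=(h\times1)\Lin^C[f]$ for every map $h:C'\to C$, total or not.
\item $\Lin_xf(c,x)$ is defined exactly where $f(c,0)$ is, and $\Lin_x(x|_{f(c,x)})=x|_{f(c,0)}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:restriction}
On a Cartesian left additive restriction category, the formulas (\ref{eq:CL}) give a bijection between:
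\begin{enumerate}[(i)]
\item differential combinators making it a differential restriction category;
\item systems of linearizing combinators.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a system, put $\D f(x,v)=\Lin_vf(x+v)$. We use \ax{RL.7} freely to substitute for context variables. Applying \ax{RL.4} with $g(c,y)=k(c)+y$, and then \ax{RL.1}, gives
\begin{equation}\label{eq:shift}
\Lin_x(k(c)+f(c,x))=(\Lin_xf(c,x))|_{k(c)}.
\end{equation}
Axioms \ax{DR.2} and \ax{DR.9} follow at once from \ax{RL.2} and \ax{RL.8}. Axiom \ax{DR.3} follows from \ax{RL.1}, \ax{RL.3} and (\ref{eq:shift}).

\smallskip\noindent\ax{DR.5}: By \ax{RL.4}, $\Lin_vg(f(x+v))=h(x,\D f(x,v))$, where $h(x,y)=\Lin_yg(f(x)+y)=\D g(f(x),y)$.

\smallskip\noindent\ax{DR.8}: By (\ref{eq:shift}) and \ax{RL.8}, $\D[\overline f](x,v)=\Lin_v(x+v|_{f(x+v)})=v|_{f(x)}$.

\smallskip\noindent\ax{DR.4}: By the axioms already proved, $\D[\langle f,g\rangle]\pi_0=\D[\overline gf]$ is $\D f$ restricted to the domain of $\D g$. The same holds for $\pi_1$, with $f$ and $g$ exchanged. These two equations characterize $\langle\D f,\D g\rangle$.

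\smallskip
A zero map factors through the terminal object, whose only vector is $0$. So \ax{DR.5} and \ax{DR.2} give $\D[0]=0$. Together with \ax{DR.3} and \ax{DR.4}, this gives $\Lin_v(0,v)=(0,v)$. Now apply \ax{RL.4} to the inner map $v\mapsto(0,v)$ and the outer map $w\mapsto f((c,x)+w)$. We obtain
\begin{equation}\label{eq:partial}
\D f((c,x),(0,v))=\Lin_vf(c,x+v),
\end{equation}
and in the same way the corresponding formula for the first variable.

\smallskip\noindent\ax{DR.1}: By \ax{DR.2} and (\ref{eq:partial}), $\D[+]((x,y),(u,v))=\Lin_u(x+u+y)+\Lin_v(x+y+v)=u+v$.

\smallskip\noindent\ax{DR.6}: By (\ref{eq:partial}), \ax{DR.2}, (\ref{eq:shift}) and \ax{RL.5},
\[ \D^2f((x,u),(0,w))=\Lin_w(\D f(x,u)+\D f(x,w))=\D f(x,w). \]

\noindent\ax{DR.7}: By (\ref{eq:partial}), $\D^2f((x,u),(v,0))=\Lin_v\Lin_uf(x+v+u)$. This is symmetric in $u$ and $v$ by \ax{RL.6}.

\smallskip
So $\D$ is a differential combinator. Setting $x=0$ in (\ref{eq:partial}) recovers the system from $\D$.

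Conversely, given $\D$, put $\Lin_xf(c,x)=\D f((c,0),(0,x))$. Axioms \ax{RL.1}--\ax{RL.3} follow from \ax{DR.1}--\ax{DR.3}, and \ax{RL.8} follows from \ax{DR.8} and \ax{DR.9}. The others are computed with the chain rule and \ax{DR.4}. Axiom \ax{RL.7} holds because $\D h(c,0)=0|_{h(c)}$. Both sides of \ax{RL.4} equal $\D g((c,f(c,0)),(0,\Lin_xf(c,x)))$. We also have
\begin{align*}
\Lin_x\Lin_xf(c,x)&=\D^2f\big(((c,0),0),\ (0,(0,x))\big),\\
\Lin_x\Lin_yf(c,x,y)&=\D^2f\big(((c,0,0),(0,0,y)),\ ((0,x,0),0)\big).
\end{align*}
So \ax{RL.5} and \ax{RL.6} follow from \ax{DR.6} and \ax{DR.7}. Finally, the chain rule and \ax{DR.1} give $\Lin_vf(x+v)=\D f(x,v)$, which recovers $\D$.
\end{proof}

When all maps are total, \ax{RL.8} is vacuous and Theorem \ref{thm:restriction} becomes \cite[Theorem 5.14]{CL}. The axioms \ax{L.1} and \ax{L.4} of that paper have been replaced by the single equation \ax{RL.1}. The removal of \ax{L.4} parallels Lemay's observation that the pairing axiom of a differential combinator is redundant \cite{Lemay}. With negatives, even \ax{RL.1} can be weakened to $\Lin_xx=x$: apply \ax{RL.4} to $f(k,x)=k+x$ and $g(k,y)=y-k$.

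\section{Concluding Remarks}\label{sec:conclusion}

Linearization axiomatizes each of the three settings proposed in \cite{CL}. For restriction categories it remains a combinator. For tangent categories it becomes a functor, whose idempotence is the vertical lift and whose interchange is the canonical flip. Addition is then determined by the rest of the structure, in agreement with results of MacAdam and Ching on differential bundles (see \cite{Ching}).

We leave two points open. First, we have not decided whether \ax{LF.4} follows from the other axioms when there are no negatives. Second, Example \ref{ex:slice} shows that some enlargement of $\X$ is needed in general, but it uses a tangent functor which does not preserve products. If $\T$ preserves products and no compatible clan is available, our axiomatization is that of Theorem \ref{thm:general}. We do not know whether there is a natural one inside $\X$ itself in that case.

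The prediction of \cite{CL} came from functor calculus, where linearization is the primary operation and is idempotent only up to equivalence. It would be interesting to have a version of Theorem \ref{thm:main} for $\infty$-categories which applies to that example directly.

\end{document}
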